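\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Relaxation in the non-Maxwellian Boltzmann model of wealth]{Global relaxation to the Pareto equilibrium in the non-Maxwellian Boltzmann model of wealth distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear Boltzmann equation for binary trades with saving propensity and risk, in which agents of wealths $v$ and $w$ meet at rate $(vw)^\delta$, $0<\delta\le1$. For small trades, and under a mild condition on the law of the risk, we prove that every solution converges in total variation to a unique steady state with a Pareto tail. The smallness threshold does not depend on the initial datum. In contrast with the linear Fokker--Planck description, convergence is in general not exponential. If the initial fraction of agents with wealth below $x$ behaves like $\exp(-x^{-\nu})$, with $\nu$ below an explicit value, the distance to equilibrium behaves like $\exp(-t^{\nu/(\nu+\delta)})$, up to constants in the exponent.
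\end{abstract}

\section{Introduction}

Kinetic theory offers an explanation of Pareto's law: repeated random trades drive a society towards a distribution of wealth with a power tail \cite{PT}. In the model of Cordier, Pareschi and Toscani \cite{CPT}, two agents with wealths $v$ and $w$ leave a trade with
\begin{equation}\label{trade}
w^*=(1-\lambda+\eta_1)w+\lambda v,\qquad v^*=(1-\lambda+\eta_2)v+\lambda w,
\end{equation}
where $\lambda$ is the traded fraction, and the risks $\eta_i$ are copies of a centered variable $\eta$ of variance $\sigma$. When all pairs trade at the same rate, which is the Maxwellian case, Fourier methods give both the convergence to equilibrium and the Pareto index \cite{MT}. The limit of small trades is the Fokker--Planck equation of Bouchaud and M\'ezard \cite{BM}.

Furioli, Pulvirenti, Terraneo and Toscani \cite{FPTT} observed that nobody would trade with a penniless partner, and proposed the rate $\kappa(vw)^\delta$. The distribution of wealth then solves
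\begin{equation}\label{B}
\frac d{dt}\int\varphi(w)f(t,dw)=\kappa\iint(vw)^\delta\big\langle\varphi(w^*)-\varphi(w)\big\rangle f(t,dv)f(t,dw),
\end{equation}
where $\langle\cdot\rangle$ denotes expectation. They proved exponential convergence to equilibrium for a linear Fokker--Planck equation, obtained by freezing the law of the partner and passing to the limit of small trades. For equation \eqref{B} itself they identified the steady states, but the large-time behavior of the nonlinear models was left open. Numerical methods for the linear model were later developed in Ref.~\cite{MTZ}. To our knowledge, no convergence result is available for \eqref{B} with $\delta>0$. The equation does not close in Fourier variables, its steady state is not explicit, and no $H$-theorem is known for it.

In this paper we determine the large-time behavior of \eqref{B} in the regime considered in Ref.~\cite{FPTT}, where $\lambda$ and $\sigma$ are small, $\mu=2\lambda/\sigma>1$ and $0<\delta\le1$. In fact $\mu>\delta$ is enough. We need one further hypothesis on the risk, which holds for every bounded log-concave law. There are two main results.

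The first (Theorem \ref{main}) is that the Pareto equilibrium $f_\infty$ is a global attractor:
\[
\lim_{t\to\infty}\|f(t)-f_\infty\|_{\TV}=0
\]
for every initial distribution on $(0,\infty)$ which has the mean of $f_\infty$ and a finite moment of some order larger than one. The required smallness of the trades is the same for all these data.

The second (Theorem \ref{rate}) gives the speed. If the initial fraction of agents with wealth below $x$ lies between two functions of the form $\exp(-cx^{-\nu})$ for small $x$, and $\nu$ is below an explicit $\nu_0\approx1/2$, then for large times
\[
\exp\big(-Ct^{\nu/(\nu+\delta)}\big)\le\|f(t)-f_\infty\|_{\TV}\le\exp\big(-ct^{\nu/(\nu+\delta)}\big).
\]
Thus the exponential rate of Ref.~\cite{FPTT} does not survive at the Boltzmann level. Very poor agents wait a long time for their first trade, as fast particles do for their first collision in a gas with soft potentials \cite{Caf}.

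The closest results concern granular gases, which also lack an $H$-theorem. Mischler and Mouhot \cite{MM} proved convergence to the self-similar profile for weakly inelastic hard spheres, with a threshold depending on the size of the datum. Alonso, Bagland, Ca\~nizo, Lods and Throm \cite{ABCLT} treated a one-dimensional model with a nearly Maxwellian kernel. From these works we take the general plan of combining the global and the linearized stability of a limit problem. Here the limit is a nonlinear diffusion, and the Boltzmann operator has no spectral gap. We replace spectral theory by a maximum principle for distribution functions, an instance of Siegmund duality \cite{Sie}. It shows that the distance to equilibrium can only grow through one scalar quantity, the mean wealth of the trading partner. This quantity is then controlled by a compactness argument.

The paper is organized as follows. Section \ref{model} contains the hypotheses, the maximum principle and the steady state. In Section \ref{bounds} we solve the Cauchy problem and find bounds which every solution eventually satisfies. Section \ref{FP} gives two rigidity results for the Fokker--Planck limit. The main theorems are proven in Section \ref{large}.

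\section{Kinetic modeling of binary trading}\label{model}

\subsection{The trade rule}
We use the scaling of Refs.~\cite{CPT,FPTT},
\[
\lambda=\mu\e,\qquad\eta=\sqrt\e\,\xi,\qquad A=1-\lambda+\eta,\qquad w^*=Aw+\lambda v,
\]
and fix the unit of time by $\kappa=1/\e$. The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $0<\delta\le1$ and $\mu>\delta$.
\item[(H2)] $\xi$ is bounded and centered, with variance $2$. It has a density $\pi$ of bounded variation, and there are $c_\xi,z_0>0$ such that $\pi(z)\ge c_\xi P(\xi\le z)$ for a.e.\ $z\le z_0$.
\end{itemize}
A bounded log-concave law with this mean and variance, for instance the uniform one, satisfies (H2). Indeed $\pi$ is then unimodal and $\pi(z)/P(\xi\le z)$ is nonincreasing on the support.

We fix $p\in(1,2)$ such that $s:=p+\delta<1+\mu$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $\delta,\mu,p$ and the law of $\xi$, and $\e$ is small in terms of the same data. In particular $\lambda<1/2\le A\le2$. Taylor's formula gives, for real $q$,
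\begin{equation}\label{Aq}
\langle A^q\rangle=1+\e\,q(q-1-\mu)+O(\e^{3/2}).
\end{equation}
Hence $\langle A^s\rangle+\lambda^s\le1-c\e$. By convexity, $\langle A^q\rangle+\lambda^q<1$ for $1<q\le s$.

We write $\R_+=(0,\infty)$, $m_q=\int w^qf(dw)$ and $F(x)=f((0,x])$. The Wasserstein distance is $W_1(f_1,f_2)=\int|F_1-F_2|\,dx$. A \emph{solution} is a curve of probability measures on $\R_+$, continuous in total variation, with $m_1=1$ and $m_{1+\delta}$ locally integrable in time, which satisfies \eqref{B} for bounded Borel $\varphi$. The value of the mean is only a choice of units.

\subsection{The agent in a given market}
For a probability measure $\gamma$, called the market, and $V$ of law $\gamma$ independent of $A$, let
\[
\LL_\gamma\varphi(w)=\frac{w^\delta}\e\big\langle\varphi(Aw+\lambda V)-\varphi(w)\big\rangle .
\]
Taking $\int_0^tm_\delta$ as a new time, \eqref{B} becomes
\begin{equation}\label{lin}
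\partial_tf=\LL_{\gamma_t}^*f,\qquad\gamma_t=\frac{w^\delta f(t)}{m_\delta(t)} .
\end{equation}
We have $m_\delta\le1$, and Theorem \ref{apriori} will show that $m_\delta\ge c$ for large times. The two times are therefore comparable, and our theorems hold for both. Except in Section \ref{local}, $t$ denotes the new time. If $Q_t$ is the image of $w^\delta f(t,dw)\gamma_t(dv)$ under $(w,v)\mapsto w^*$, then
\begin{equation}\label{duh}
f(t)=e^{-tw^\delta/\e}f(0)+\frac1\e\int_0^te^{-(t-u)w^\delta/\e}Q_u\,du .
\end{equation}

The distribution function satisfies $\partial_tF(x)=\int\Theta(w,x)f(dw)$, where
\[
\Theta(w,x)=\frac{w^\delta}\e\big(P(Aw+\lambda V\le x)-1_{\{w\le x\}}\big).
\]
This function of $w$ vanishes at $0$ and for $w>2x$, and it jumps by $x^\delta/\e$ at $w=x$. Setting $k=-\partial_w\Theta$ for $w\ne x$ and integrating by parts, we get
\begin{equation}\label{T}
\partial_tF=\TT_{\gamma_t}F,\qquad\TT_\gamma F(x)=\int k(w,x)F(w)\,dw-\frac{x^\delta}\e F(x),\qquad\TT_\gamma1=0 .
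\end{equation}
Differentiating $\LL_\gamma\Omega(w)=-\int\Theta(w,x)\Omega'(x)\,dx$ gives the duality
\begin{equation}\label{dual}
\int\Omega'\,\TT_\gamma U\,dx=\int(\LL_\gamma\Omega)'\,U\,dw .
\end{equation}

\begin{lem}\label{mono}
For every market, $k\ge0$.
\end{lem}

\begin{proof}
For $w<x$, the function $\e\Theta=-w^\delta P(Aw+\lambda V>x)$ is nonincreasing in $w$. For $w>x$, condition on $y=x-\lambda V\in(0,x]$ and put $a=y/w<1$. Then $w^\delta P(Aw\le y)=y^\delta a^{-\delta}P(A\le a)$. For $a\le1$ and small $\e$, (H2) shows that the density of $A$ at $a$ is at least $c_\xi\e^{-1/2}P(A\le a)$. Since $A\ge1/2$, it follows that $a^{-\delta}P(A\le a)$ is nondecreasing on $(0,1]$.
\end{proof}

\subsection{The steady state}
Let $a_0=\operatorname{ess\,inf}A$, and define $\nu_0\in(0,1)$ and $\alpha>s$ by
\begin{equation}\label{expo}
a_0^{\nu_0}+\lambda^{\nu_0}=1,\qquad\langle A^\alpha\rangle+\lambda^\alpha=1 .
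\end{equation}
As $\e\to0$, we have $\nu_0\to1/2$ and $\alpha\to1+\mu$. In the rest of this subsection constants may depend on $\e$.

\begin{lem}\label{iter}
Let $0<\nu\le\nu_0$, and let $\Phi:\R_+\to[0,1]$ be nondecreasing, with $\Phi(0+)=0$. Suppose that, for $x\le1$,
\[
\Phi(x)\le C_1e^{-c_1x^{-\nu}}+C_1\Phi(x/a_0)\Phi(x/\lambda).
\]
Then $\Phi(x)\le Ce^{-cx^{-\nu}}$, with constants depending on $\Phi$.
\end{lem}

\begin{proof}
Put $\Psi=2C_1\Phi$. Choose $x_1$ so small that $\Psi(x_1/\lambda)\le1/2$ and
\[
\Psi(x)\le\tfrac12e^{-c_1x^{-\nu}/2}+\tfrac12\Psi(x/a_0)\Psi(x/\lambda),\qquad x\le x_1 .
\]
For small $c\le c_1/2$, the bound $\Psi\le e^{-cx^{-\nu}}$ holds on $[x_1,x_1/\lambda]$. Since $a_0^\nu+\lambda^\nu\ge1$, it extends by induction on $j$ to $[a_0^jx_1,x_1/\lambda]$.
\end{proof}

We recall two facts on the equation in law $X=AX_1+\lambda X_2$, where $X_1,X_2$ are copies of $X\ge0$ and $A,X_1,X_2$ are independent. Since $\langle A\rangle+\lambda=1$ and $\langle A^s\rangle+\lambda^s<1$, there is a solution with any prescribed positive mean and with $\langle X^s\rangle<\infty$ \cite{DL,MT}. Since moreover $A$ is bounded and has a density, $x^\alpha P(X>x)$ has a finite positive limit as $x\to\infty$ \cite{Gui,Liu}.

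We have $P(X=0)=P(X=0)^2$, so $X>0$ almost surely. Also $P(X\le x)\le P(X\le x/a_0)P(X\le x/\lambda)$, so Lemma \ref{iter} applies with $\nu=\nu_0$. As noticed in Ref.~\cite{FPTT}, dividing the law of $X$ by $w^\delta$ gives a stationary solution of \eqref{B}. We normalize its mass, and choose $\langle X\rangle$ so that its mean is one. The result is a density $f_\infty$, with market $\gamma_\infty$, such that
\begin{equation}\label{tails}
F_\infty(x)\le Ce^{-cx^{-\nu_0}},\qquad\lim_{x\to\infty}x^{\alpha+\delta}\big(1-F_\infty(x)\big)\in(0,\infty).
\end{equation}

\section{Existence results and uniform bounds}\label{bounds}

\subsection{Local solutions}\label{local}
Let $1<q\le s$. We start from the elementary inequalities
\begin{gather*}
(x+y)^q\le x^q+y^q+Cx^{q-1}y+C1_{\{q>2\}}xy^{q-1},\\
w^{q-1}v\le K_1^{-1}w^q+K_1^{1-q}v^q+K_1w^q1_{\{v\ge w/K_1\}} .
\end{gather*}
Taking $K_1$ large and using the symmetry in $v,w$, we obtain the Povzner-type estimate
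\begin{equation}\label{pov}
\frac{dm_q}{dt}\le\iint(vw)^\delta w^q\big(-c+C1_{\{v\ge w/K_1\}}\big)f(dv)f(dw).
\end{equation}
Here the constants depend on $q$ and $\e$, but for $q=s$ they are independent of $\e$. The same estimate holds for any product kernel.

\begin{lem}\label{loc}
Solutions are determined by their initial datum. If $1<q\le s$ and $m_q(0)<\infty$, a solution exists on an interval $[0,T]$ which depends only on $\e$, $q$ and a bound for $m_q(0)$. On this interval $m_q$ is bounded and $m_{q+\delta}$ is integrable.
\end{lem}

\begin{proof}
We follow the scheme used for hard potentials \cite{MW}. With $w^\delta$ replaced by $D_n=\min(w^\delta,n)$, the equation is an ordinary differential equation in the space of measures with weight $1+w^q$. It has a global solution $f_n\ge0$ of unit mass and mean. As long as $m_q\le2m_q(0)$, H\"older's inequality bounds $\int D_nf_n$ from below, and $\int_{v\ge w/K_1}D_nf_n\le Cw^{\delta-q}$. So \eqref{pov} gives
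\[
\frac{dm_q}{dt}\le-c\int D_nw^qf_n+C,
\]
with constants depending on $m_q(0)$ but not on $n$. This fixes $T$, and bounds both $m_q$ and $\int_0^T\!\int D_nw^qf_n$.

Let $\|u\|=\int(1+w)|u|$. For $j>n$ put $u=f_j-f_n$, $g=D_jf_j+D_nf_n$ and $e=(D_j-D_n)f_j$, so that $D_jf_j-D_nf_n=D_nu+e$. Write the difference of the collision terms in symmetric form, and test it with $(1+w)\operatorname{sign}u$. Since
\[
\langle2+w^*+v^*\rangle-(1+w)+(1+v)=2(1+v),
\]
and $D_n\le1+w$, we find
\[
\e\frac d{dt}\|u\|\le C\|g\|\big(\|u\|+\|e\|_{\TV}\big)+C\|e\| .
\]
The moment bounds show that $\int_0^T\|g\|\le C$, and that $\sup_t\|e\|_{\TV}$ and $\int_0^T\|e\|$ vanish as $n\to\infty$. By Gronwall's lemma $f_n$ converges to a solution. The same estimate with $e=0$ gives uniqueness.
\end{proof}

\subsection{A barrier for the poor agents}
The next lemma concerns the linear equation, in a market which is only known to be rich enough on average.

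\begin{lem}\label{barrier}
Given $\theta,c_0,C_0>0$, there is $K_2$ such that the following holds for small $\e$. Let $F$ be a distribution function solving \eqref{T}, and let $\zeta(t)=\gamma_t([\theta,\infty))$ satisfy $\int_{t_1}^{t_2}\zeta\ge c_0(t_2-t_1)-C_0$ on all subintervals. If $F(0,x)\le\kappa_0+K_0x^5$, then for every $x_0>0$
\[
F(t,x)\le\kappa_0+2K_0x_0^5+2\big(K_2+K_0e^{-x_0^\delta t}\big)x^5 .
\]
\end{lem}

\begin{proof}
For $r\in\{5,5+\delta\}$, direct integration and \eqref{Aq} give
\[
\TT_{\gamma_t}x^r=\frac r{r+\delta}\frac{x^{r+\delta}}\e\Big(\langle A^{-r-\delta}\rangle\big\langle(1-\lambda V/x)_+^{r+\delta}\big\rangle-1\Big)\le x^{r+\delta}\Big(C_1-\frac{c\,\zeta}{x+\e}\Big).
\]
Let $b_1=2(C_1+1)/c_0$. Choose $\ell$ with $c/(2\ell)\ge b_1$ and $b_1C_0\ell^\delta\le1$, and let $\e\le\ell$. Define
\[
y(t)=\sup_{0\le u\le t}\int_u^t\big(2C_1+2-b_1\zeta\big),\qquad B(t,x)=x^5+y(t)x^{5+\delta}.
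\]
Then $0\le y\le b_1C_0$ and $\dot y\ge2C_1+2-b_1\zeta$ almost everywhere. For $x\le\ell$ it follows that $x^5\le B\le2x^5$ and $(\partial_t-\TT_{\gamma_t})B\ge x^\delta B$. Set
\[
\bar F=\kappa_0+2K_0x_0^5\big(1-e^{-x_0^\delta t}\big)+\big(\ell^{-5}+K_0e^{-x_0^\delta t}\big)B .
\]
This is a supersolution for $x\le\ell$. Indeed, the decrease of the coefficient of $B$ is compensated by $x^\delta B$ when $x\ge x_0$, and by the growth of the second term when $x<x_0$. Moreover $\bar F\ge1$ for $x\ge\ell$. By Lemma \ref{mono}, $Z=F-\bar F$ satisfies $\sup_xZ_+(t)\le\e^{-1}\ell^\delta\int_0^t\sup_xZ_+$. Hence $Z\le0$, and we take $K_2=\ell^{-5}$.
\end{proof}

\subsection{Bounds independent of the initial datum}

\begin{thm}\label{apriori}
There is $K$ such that the following holds for small $\e$. Let $f_0$ be a probability measure on $\R_+$ of unit mean, with a finite moment of some order larger than one. Then \eqref{B} has a unique global solution, and
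\begin{equation}\label{univ}
m_s(t)\le K\quad\text{for large }t,\qquad\limsup_{t\to\infty}\ \sup_{x>0}\big(F(t,x)-Kx^5\big)\le0 .
\end{equation}
If $F_0(x)\le K_0x^5$, then $F(t,x)\le(K+2K_0)x^5$ for all $t$.
\end{thm}

\begin{rem}
Only the waiting time in \eqref{univ} depends on $f_0$. In particular $m_s(f_\infty)\le K$ and $F_\infty(x)\le Kx^5$.
\end{rem}

\begin{proof}
Restarting Lemma \ref{loc} finitely many times, we reach an arbitrarily small time at which $m_s$ is finite. From then on the solution can be continued as long as $m_s$ stays bounded. Let $R=m_s^{1/(s-1)}$. Jensen's inequality for the probability measure $wf$ gives
\[
R\ge1,\qquad m_\delta\ge R^{\delta-1},\qquad m_{s+\delta}\ge R^{s+\delta-1}.
\]

\emph{Step 1: $R$ grows only in a rich market.} In the new time, \eqref{pov} reads
\[
\dot m_s\le\int w^{s+\delta}\big(-c+C\gamma_t([w/K_1,\infty))\big)f(dw).
\]
Since $\gamma_t([v,\infty))\le(R/v)^p$, the bracket is at most $-c/2$ for $w\ge CR$. Also $\int_{w\le x}w^{s+\delta}f\le x^{s+\delta-1}$. Splitting the integral at a small and at a large multiple of $R$, we find $\theta>0$ such that
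\begin{equation}\label{R}
\frac d{dt}\log R\le R^\delta(C\zeta-c),\qquad\zeta(t)=\gamma_t([\theta R(t),\infty)).
\end{equation}
Equivalently, $\frac d{dt}R^{-\delta}\ge\delta(c-C\zeta)$. So, on any interval where $R\ge R_0$,
\begin{equation}\label{good}
\int_{t_1}^{t_2}\zeta\,dt\ge c_0(t_2-t_1)-C_0R_0^{-\delta}.
\end{equation}
With $R_0=1$, Lemma \ref{barrier} applies to $F$ on its interval of existence. Every $F_0$ is bounded by $\kappa_0+K_0x^5$, with $\kappa_0$ arbitrarily small and $K_0$ depending on $\kappa_0$. The assertions on $F$ will therefore follow from global existence.

\emph{Step 2: a rich market enriches the middle class.} Suppose that, at a given time and for some $R_0$,
\begin{equation}\label{middle}
f(t,[cR_0,CR_0])\ge c/R_0 .
\end{equation}
Let $J=R_0\int\log(1+w/R_0)f(dw)$, so that $0\le J\le1$. We have
\[
\frac1\e\Big\langle\log\frac{R_0+Aw+\lambda V}{R_0+w}\Big\rangle\ge-\frac{Cw}{R_0+w}+\frac\zeta\e\log\Big(1+\frac{\lambda\theta R}{R_0+2w}\Big).
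\]
Multiply by $R_0w^\delta$ and integrate. Using $m_1=1$ for the first term and \eqref{middle} for the second, we get
\begin{equation}\label{J}
\dot J\ge R_0^\delta\big(c\,\zeta\min(R/R_0,1/\e)-C\big).
\end{equation}

\emph{Step 3: there is a constant $L_0$ such that $R(t)\le L_0R(t_0)$ for $t\ge t_0$.} Put $R_0=R(t_0)$. Let $2<L_0\le1/\e$, and suppose that $R$ first reaches $L_0R_0$ at time $t_2$. By \eqref{R} there is $t_1<t_2$ such that $R(t_1)\le2R_0$, $\zeta(t_1)\ge c$, and $R\ge R_0$ on $[t_1,t_2]$. At time $t_1$,
\[
\int_{w\ge\theta R}w^\delta f\ge cR^{\delta-1},\qquad\int_{w\ge zR}w^\delta f\le z^{-p}R^{\delta-1}\quad(z>0).
\]
Hence the restriction of $f(t_1)$ to $[\theta R_0,\infty)$ has mass at least $c/R_0$.

Let this restriction evolve in the market $\gamma_t$, by monotone iteration of \eqref{duh}. It stays below $f(t)$, and therefore keeps its mass. Measure wealth in units of $R_0$ and time in units of $R_0^{-\delta}$, which preserves the form of the linear equation. By \eqref{good}, Lemma \ref{barrier} applies with $\kappa_0=0$ and $K_0=\theta^{-5}$, and shows that half of the mass stays above $cR_0$. Since $f([zR_0,\infty))\le1/(zR_0)$, we obtain \eqref{middle} on $[t_1,t_2]$, with constants independent of $L_0$.

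On this interval $R_0^\delta\min(R/R_0,1/\e)\ge R^\delta$. So \eqref{R} and \eqref{J} give
\[
\frac d{dt}(\log R-C_2J)\le CR_0^\delta-cR^\delta .
\]
The right-hand side is negative when $R\ge L_1R_0$, for a constant $L_1\ge2$. Thus $R(t_2)\le e^{C_2}L_1R_0$, a contradiction for $L_0=2e^{C_2}L_1$. In particular the solution is global.

\emph{Step 4.} By the bound on $F$ and $m_1=1$, \eqref{middle} holds with $R_0=1$ for all large times. Let $L_2$ be a large constant, and $\e\le1/L_2$. If $R\ge L_2$ for all large times, then \eqref{good} and \eqref{J} force $J\to\infty$, which is impossible. So $R\le L_2$ at some time, and $R\le L_0L_2$ afterwards.
\end{proof}

\section{Fokker--Planck description of the nonlinear model}\label{FP}

\subsection{The limit of small trades}
For $b>0$ let
\[
\LL^0_b\varphi=w^\delta\big(w^2\varphi''+(b-\mu w)\varphi'\big).
\]
Let $\varphi'\in C_c^\infty(\R_+)$, and let $\gamma$ have mean $M$ and satisfy $\int v^p\gamma\le C$. Expand $\varphi(Aw+\lambda V)$ and its derivative in $w$, first in $\lambda V$ with a remainder $O(\lambda^pV^p)$, and then in $A-1$. This gives
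\begin{equation}\label{taylor}
\LL_\gamma\varphi=\LL^0_{\mu M}\varphi+w^\delta e(w),\qquad|e|+|e'|\le C_\varphi\,\e^{\min(1/2,\,p-1)},
\end{equation}
where $e$ vanishes outside a bounded interval depending only on $\varphi$. The limit equation, derived in Ref.~\cite{FPTT}, is therefore
\begin{equation}\label{NFP}
\partial_tf=(\LL^0_{b(t)})^*f,\qquad b(t)=\mu\,m_{1+\delta}(t)/m_\delta(t).
\end{equation}
Its equilibrium of unit mass and mean is the inverse Gamma density
\[
f_\star(w)=\text{const}\cdot w^{-2-\delta-\mu}e^{-b_\star/w},\qquad b_\star=\mu+\delta,
\]
and we put $g_\star=w^\delta f_\star$.

Let $g_b$ be a positive multiple of $w^{-2-\mu}e^{-b/w}$. In the variable $1/w$ it is a Gamma measure of shape $1+\mu$ and rate $b$. The logarithmic Sobolev and Poincar\'e inequalities of the Laguerre operator \cite{BGL} then read as follows, with $\Lambda(r)=r\log r-r+1$:
\begin{align}
b\int\Lambda(r)g_b&\le\int w^3\frac{(r')^2}rg_b&&\text{if }r>0,\ \int rg_b=\int g_b,\label{LSI}\\
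b\int r^2g_b&\le\int w^3(r')^2g_b&&\text{if }\int rg_b=0.\label{Poi}
\end{align}
The first has the form of the case $\delta=1$ of the weighted inequality of Ref.~\cite{FPTT}, but we use it for every $\delta$.

We fix cutoffs $\chi_n(w)=\chi(n^{-1}\log w)$ increasing to $1$, with $\chi\in C_c^\infty(\R)$. They satisfy $|w^j\chi_n^{(j)}|\le C/n$ for $j=1,2$.

\begin{prop}\label{rigid}
Let $f(t)$, $t\in\R$, be a weakly continuous curve of probability measures of unit mean, which solves \eqref{NFP} in distributions. If $m_s\le K$ and $F(t,x)\le Kx^5$ for all $t$, then $f(t)\equiv f_\star$.
\end{prop}

\begin{proof}
The function $b$ is continuous, and bounded above and away from zero. By interior parabolic regularity \cite{BKRS}, $f$ is a positive classical solution. Consider the cylinder centered at $w_0$ with radius $w_0^2/2$ and duration $w_0^{2-\delta}$ if $w_0<1$, and with radius $w_0/2$ and duration $w_0^{-\delta}$ if $w_0\ge1$. After rescaling it to unit size, the equation is uniformly parabolic with bounded coefficients. The local $L^1$--$L^\infty$ estimate gives $f\le C(1+w^{-2})$.

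At each time, normalize $g_b$, with $b=b(t)$, to have mass $m_\delta(t)$. Put $f_b=w^{-\delta}g_b$ and $r=f/f_b$. Then $\partial_tf=(w^2g_br')'$. Since $\log_+r\le C(1+w^{-1}+\log_+w)$, the moment bounds give
\begin{equation}\label{ent}
\int(1+w^{1+\delta})f_b\Lambda(r)\le C .
\end{equation}
We use the entropy weighted by wealth,
\[
H(t)=\int wf_\star\Lambda(f/f_\star)\,dw .
\]
We have $w\log(f_b/f_\star)=c_1w+c_2$ with bounded $c_i(t)$, and $f$ and $f_\star$ have the same mass and mean. Consequently
\begin{equation}\label{Hle}
\int wf_b\Lambda(r)=H+\int wf_b\Lambda(f_\star/f_b)\ge H .
\end{equation}
Two integrations by parts give
\begin{multline*}
\frac d{dt}\int\chi_nwf_\star\Lambda(f/f_\star)=-\int\chi_nw^3\frac{(r')^2}rg_b\\
+\int f_b\Lambda(r)\LL^0_b(\chi_nw)+\int f\LL_b^0\big(\chi_n(c_1w+c_2)\big).
\end{multline*}
Here $|\LL^0_b(\chi_nw)|+|\LL^0_b\chi_n|\le C(w^{\delta-1}+w^{1+\delta})$, and the term $w^{\delta-1}$ comes only from $\LL^0_b\chi_n$. By \eqref{ent} we can integrate in time and let $n\to\infty$. The last term tends to $c_1\int w^\delta(b-\mu w)f=0$. Thus, in integrated form,
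\[
\dot H\le-\int w^3\frac{(r')^2}rg_b+\int(b-\mu w)\Lambda(r)g_b\le-\mu\int w^{1+\delta}f_b\Lambda(r)\le-cH^2 .
\]
The second inequality is \eqref{LSI}. The third follows from \eqref{ent}, \eqref{Hle} and the Cauchy--Schwarz inequality. Hence $H(t)\le C/(t-t_0)$ for every $t_0<t$, and $H=0$.
\end{proof}

\begin{prop}\label{close}
For every $d>0$ there is $\e(d)>0$ such that, if $\e\le\e(d)$, every solution of Theorem \ref{apriori} satisfies for all large times
\begin{equation}\label{near}
m_s(t)\le K,\qquad W_1(f(t),f_\star)\le d .
\end{equation}
In particular $f_\infty\to f_\star$ as $\e\to0$.
\end{prop}

\begin{proof}
Otherwise, by \eqref{univ} and a shift in time, there are $\e_n\to0$ and solutions $f_n$ on $[-n,\infty)$ with $m_s\le K$, $F_n\le Kx^5+1/n$ and $W_1(f_n(0),f_\star)>d$. They are tight on $\R_+$, and weakly equicontinuous by \eqref{taylor}. Since $s>1+\delta$, the moments of order at most $1+\delta$ converge along a weakly convergent subsequence. By \eqref{taylor}, the limit satisfies the hypotheses of Proposition \ref{rigid}, a contradiction.
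\end{proof}

\subsection{The linearized equation}
Let $\varpi(w)=w^{\delta-3}+w^{s-1}$, and
\[
\TT_\star U=(w^{2+\delta}U')'+w^\delta(\mu w-b_\star)U' .
\]
This operator satisfies \eqref{dual} with $\LL_\star=\LL^0_{b_\star}$.

\begin{prop}\label{linrigid}
Let $U$ be a signed Radon measure on $(-\infty,0)\times\R_+$ and $\beta$ a function of time, with
\[
\iint(1-t)^{-2}\varpi(w)\,d|U|+\int_{-\infty}^0(1-t)^{-2}|\beta|\,dt<\infty .
\]
If $\partial_tU=\TT_\star U-\beta g_\star$ and $\int U\,dw=0$ in distributions, then $U=0$.
\end{prop}

\begin{proof}
After a convolution in time, we may assume that $\beta$ is smooth and that $|\beta|+|\dot\beta|+\int\varpi|U(t)|\le C(1+t^2)$.

Let $P_u$ be the symmetric Markov semigroup generated by $\LL_\star$ in $L^2(f_\star)$. It has a spectral gap by the Bakry--\'Emery argument of Ref.~\cite[Section 5]{FPTT}, which is valid for all $\mu>0$. The function $\ell=-g_\star'/f_\star$ has zero mean and lies in every $L^q(f_\star)$, $q<\infty$. By interpolation, $P_u\ell$ decays exponentially in all these spaces. Define
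\[
r(t)=\int_0^\infty\beta(t-u)P_u\ell\,du,\qquad\tilde U(t,x)=\int_0^xr(t)f_\star\,dw .
\]
Then $\int rf_\star=0$, the $L^q(f_\star)$ norms of $r$ and $\partial_tr$ are $O(1+t^2)$, and
\begin{equation}\label{req}
f_\star\partial_tr=(w^2g_\star r')'-\beta g_\star' .
\end{equation}
The flux $w^2g_\star r'$ vanishes at $0$, because $r$ has finite Dirichlet energy. So $\tilde U$ solves the same equation as $U$. H\"older's inequality with large $q$ gives $\int\varpi|\tilde U|\le C(1+t^2)$.

The difference $Z=U-\tilde U$ solves $\partial_tZ=\TT_\star Z$. It is therefore smooth, and $\partial_t|Z|\le\TT_\star|Z|$. For $\Omega'=w^{-1/2-\delta}$ we have
\[
(\LL_\star\Omega)'=-\tfrac12b_\star w^{-3/2}-\tfrac12\big(\tfrac12+\delta+\mu\big)w^{-1/2}\le-c\,\Omega' .
\]
Test the inequality with $\chi_n\Omega'$. The cutoff errors are at most $Cn^{-1}\int\varpi|Z|$, so $\int\Omega'|Z|$ decays exponentially. Since it grows at most polynomially as $t\to-\infty$, we get $Z=0$. The constraint $\int U=0$ now reads $\int wrf_\star=0$.

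Put $\tilde r=r+\beta/w+c_1(t)$, with $c_1$ chosen so that $\int\tilde rg_\star=0$. Then \eqref{req} becomes $f_\star\partial_tr=(w^2g_\star\tilde r')'$. Both $r$ and $\partial_tr$ are orthogonal to $1$ and $1/w$ in $L^2(wf_\star)$. Hence $E=\int wr^2f_\star$ satisfies $E\le\int w\tilde r^2f_\star$. Using the cutoffs as before, and then \eqref{Poi},
\begin{align*}
\tfrac12\dot E=\int w\tilde r\,\partial_tr\,f_\star&=-\int w^3(\tilde r')^2g_\star+\tfrac12\int(b_\star-\mu w)\tilde r^2g_\star\\
&\le-\tfrac12\int(b_\star w^\delta+\mu w^{1+\delta})\tilde r^2f_\star\le-cE .
\end{align*}
Since $E$ grows at most polynomially as $t\to-\infty$, it vanishes.
\end{proof}

\section{Large-time behavior of the Boltzmann equation}\label{large}

\subsection{A weighted distance to equilibrium}
Consider a solution with $m_s\le K$. By H\"older's inequality its market satisfies
\begin{equation}\label{market}
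m_\delta\ge c,\qquad\int v^p\gamma_t\le C,\qquad\gamma_t([1/2,\infty))\ge c,
\end{equation}
and so does $\gamma_\infty$.

\begin{lem}\label{weight}
There is a constant $L$ such that, for small $\e$ and every market satisfying \eqref{market}, a primitive $\Omega$ of
\[
\omega(w)=w^{-3}+Lw^{-1/2-\delta}+w^{p-1}
\]
satisfies $(\LL_\gamma\Omega)'\le-c\,w^\delta\omega$.
\end{lem}

\begin{proof}
If $\Omega_a'=w^{a-1}$, then $w^{-\delta}(\LL_\gamma\Omega_a)'=\e^{-1}w^{a-1}\langle h_a(A,\lambda V/w)\rangle$, where
\[
h_a(A,z)=(\delta+a)\frac{(A+z)^a-1}a-z(A+z)^{a-1},
\]
with a logarithm when $a=0$. We have
\[
\lim_{\e\to0}\frac{\langle h_a(A,0)\rangle}\e=(\delta+a)(a-1-\mu),\qquad\partial_zh_a=(A+z)^{a-2}\big((\delta+a-1)A+\delta z\big).
\]
The limit is negative for $a=1/2-\delta$ and for $a=p$. The increment $h_a(A,z)-h_a(A,0)$ is at most
\[
-c\min(z,1),\qquad C\min(z,z^p),\qquad C(z+z^p)
\]
for $a=-2$, $a=1/2-\delta$ and $a=p$ respectively. The first bound follows from the definition of $h_{-2}$. The other two follow from the formula for $\partial_zh_a$, which for $a=1/2-\delta$ is nonpositive when $z\le1/4$. By \eqref{market},
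\begin{align*}
w^{-\delta}(\LL_\gamma\Omega_{-2})'&\le w^{-3}\big(C-c/(w+\e)\big),\\
w^{-\delta}(\LL_\gamma\Omega_{1/2-\delta})'&\le-cw^{-1/2-\delta}+Cw^{-3/2-\delta}\min\big(1,(\e/w)^{p-1}\big),\\
w^{-\delta}(\LL_\gamma\Omega_p)'&\le-cw^{p-1}+Cw^{p-2}+Cw^{-1}.
\end{align*}
The sum of the first and third lines is at most $-c(w^{-3}+w^{p-1})$ outside a fixed compact subinterval of $\R_+$, and is bounded on it. We choose $L$ so that the negative term of the second line dominates on that interval. Distinguishing $w\le\sqrt\e$ from $w>\sqrt\e$, we see that the last term of the second line is $o(1)\,\omega$ as $\e\to0$, uniformly in $w$.
\end{proof}

Let $M(t)$ and $M_\infty$ be the means of $\gamma_t$ and $\gamma_\infty$, and define
\[
U=F-F_\infty,\qquad\Delta=M-M_\infty,\qquad N=\int\omega|U|\,dw,\qquad I=\int w^\delta\omega|U|\,dw .
\]
The weight $w^\delta\omega$ is comparable to $\varpi$. For a locally Lipschitz $\psi$ of growth at most $v^p$, an integration by parts gives
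\begin{equation}\label{tilt}
\int\psi\,d(\gamma_t-\gamma_\infty)=-\frac1{m_\delta(t)}\int\big(w^\delta(\psi-\bar\psi)\big)'U\,dw,\qquad\bar\psi=\int\psi\,d\gamma_\infty .
\end{equation}
Let $\Gamma$ be the difference of the distribution functions of $\gamma_t$ and $\gamma_\infty$. Choosing $\psi=v$, and then $\psi'=v^{p-1}\operatorname{sign}\Gamma$, we get
\begin{gather}
\Delta=-\frac1{m_\delta}\int\big((1+\delta)w^\delta-\delta M_\infty w^{\delta-1}\big)U\,dw,\label{Delta}\\
|\Delta|+\int v^{p-1}|\Gamma|\,dv\le CI .\label{Gamma}
\end{gather}
By \eqref{T},
\begin{equation}\label{Ueq}
\partial_tU=\TT_{\gamma_t}U+S,\qquad S=(\TT_{\gamma_t}-\TT_{\gamma_\infty})F_\infty .
\end{equation}
The source $S$ depends on the market essentially through its mean. To state this, let $q_w$ be the density of $Aw$, and $q=\int q_w\,w^\delta f_\infty(dw)$.

\begin{lem}\label{source}
If $m_s\le K$, then $\int\omega q\le C$ and
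\begin{equation}\label{S}
\int\omega\,|S+\mu\Delta q|\,dx\le C\e^{(p-1)/2}I .
\end{equation}
If also $F(t,x)\le K_0x^5$ for some $K_0$, then, for small $\e$ independent of $K_0$,
\begin{equation}\label{N}
\dot N\le-c_2I+C_2|\Delta| .
\end{equation}
\end{lem}

\begin{proof}
An integration by parts in $v$ gives $S(x)=\mu\int\Gamma(v)q(x-\lambda v)\,dv$, while $\int\Gamma=-\Delta$. By (H2),
\[
\|q_w(\cdot-\lambda v)-q_w\|_{L^1}\le C\min(1,\sqrt\e\,v/w).
\]
On the support of this difference, $\omega(x)\le C\big(\omega(w)+(\lambda v)^{p-1}\big)$. Using $\min(1,z)\le z^{p-1}$, we get
\[
\int\omega(x)|q_w(x-\lambda v)-q_w(x)|\,dx\le C\e^{(p-1)/2}v^{p-1}\big(w^{1-p}\omega(w)+1\big).
\]
We integrate this against $w^\delta f_\infty$, whose moments involved are uniformly bounded by Theorem \ref{apriori}. Then \eqref{S} follows from \eqref{Gamma}. The same moments bound $\int\omega q$.

Under the extra hypothesis, $N$ and $I$ are bounded. By Lemma \ref{mono}, $\partial_t|U|\le\TT_{\gamma_t}|U|+|S|$. We multiply by $\omega$ and integrate. The negative part of $\TT_{\gamma_t}|U|$ contributes the finite amount $I/\e$, so \eqref{dual} applies by Tonelli's theorem. Lemma \ref{weight} and \eqref{S} give \eqref{N}.
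\end{proof}

\subsection{The mean wealth of the market}
The bound $|\Delta|\le CI$ is too weak to close \eqref{N}. Conservation of wealth gives a better one, on average in time.

\begin{lem}\label{key}
For every $\vartheta>0$ there are an integer $T$ and $d,\e_1>0$ with the following property. If $\e\le\e_1$ and a solution satisfies \eqref{near} on $[t-T,t]$, then
\[
\int_{t-1}^t|\Delta(u)|\,du\le\vartheta\int_{t-T}^t\frac{I(u)}{(1+t-u)^2}\,du .
\]
\end{lem}

\begin{proof}
Suppose that the inequality fails at $t=0$, for sequences $T_n\to\infty$ and $d_n,\e_n\to0$. Divide $U_n,S_n,\Delta_n$ and $I_n$ by the left-hand side. Then
\[
\int_{-1}^0|\Delta_n|\,dt=1,\qquad\int_{-T_n}^0(1-t)^{-2}I_n\,dt\le1/\vartheta .
\]
A subsequence of $U_n$ converges vaguely to a measure $U$, which satisfies the growth condition of Proposition \ref{linrigid}. The moments $m_\delta$ and $m_{1+\delta}$ of the solutions and of the steady states converge to those of $f_\star$, uniformly in time. Moreover $q_n\to g_\star$ weakly, by Proposition \ref{close}.

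Let $\varphi'\in C_c^\infty(\R_+)$. By \eqref{Ueq}, \eqref{dual}, \eqref{taylor} and \eqref{S},
\begin{equation}\label{weak}
\frac d{dt}\int\varphi'U_n=\int(\LL_\star\varphi)'U_n-\mu\Delta_n\int\varphi'g_\star+o(1)I_n,
\end{equation}
where $o(1)$ is uniform in time. So $\int\varphi'U_n$ is bounded in $W^{1,1}(-j,0)$, and converges in $L^1(-j,0)$, for every $j$. The functions $1$, $w^\delta$ and $w^{\delta-1}$ are $o(\varpi)$ at $0$ and at $\infty$. Their integrals against $U_n$ therefore converge in $L^1(-j,0)$ as well.

It follows that $\int U\,dw=0$, since $f_n$ and the steady states have the same mean. By \eqref{Delta}, it also follows that $\mu\Delta_n\to\beta$ in $L^1(-j,0)$, where $\beta$ is a linear functional of $U$. We have $\int_{-1}^0|\beta|=\mu$, and $\beta$ satisfies the growth condition by \eqref{Gamma}. Passing to the limit in \eqref{weak}, we find $\partial_tU=\TT_\star U-\beta g_\star$. Proposition \ref{linrigid} gives $U=0$, hence $\beta=0$, a contradiction.
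\end{proof}

We now fix $\vartheta=c_2/(12C_2)$, with the constants of \eqref{N}, and the corresponding $T,d,\e_1$. We let $\e_0\le\min(\e_1,\e(d))$ satisfy all the previous smallness conditions. It depends only on $\delta$, $\mu$ and the law of $\xi$.

\begin{prop}\label{decay}
Let $\e\le\e_0$. Suppose that a solution satisfies \eqref{near} and $F(t,x)\le K_0x^5$ for all $t\ge0$. Then, for $0<x\le c$ and $t\ge0$,
\[
N(t)\le C(K_0)\,e^{-c_2x^\delta t/2}+\sup_{u\ge0}\int_0^x\omega|U(u)|\,dw .
\]
\end{prop}

\begin{proof}
Let $\rho=c_2x^\delta/2$, with $x$ so small that $\rho T\le1$. Multiply the inequality of Lemma \ref{key} at the integer times $j=T,\dots,n$ by $e^{\rho j}$, and sum. Since $\sum_{j\ge u}(1+j-u)^{-2}\le2$, we get
\[
\int_{T-1}^ne^{\rho t}|\Delta|\,dt\le6\vartheta\int_0^ne^{\rho t}I\,dt .
\]
The functions $N$ and $\Delta$ are bounded by $C(K_0)$. So \eqref{N} gives
\[
e^{\rho n}N(n)\le C(K_0)+\int_0^ne^{\rho t}\big(\rho N-\tfrac12c_2I\big)\,dt .
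\]
Finally $\rho N-\frac12c_2I\le\rho\int_0^x\omega|U|$. This proves the claim at integer times. Other times are reached by shifting the origin.
\end{proof}

\subsection{Convergence for general initial data}

\begin{thm}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. There is $\e_0>0$, depending only on $\delta$, $\mu$ and the law of $\xi$, such that the following holds for $0<\e\le\e_0$. For every probability measure $f_0$ on $(0,\infty)$ with unit mean and a finite moment of some order larger than one, the solution of \eqref{B} satisfies
\[
\lim_{t\to\infty}\big(\|f(t)-f_\infty\|_{\TV}+W_1(f(t),f_\infty)\big)=0 .
\]
In particular $f_\infty$ is the only steady state in this class. It has a Pareto tail of index $\alpha+\delta$, with $\alpha$ given by \eqref{expo}.
\end{thm}

\begin{rem}
Agents of zero wealth never trade. An atom at the origin is therefore conserved, and has to be excluded.
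\end{rem}

\begin{proof}
From now on $\e$ is fixed, and constants may depend on it. Let $t_n\to\infty$. The curves $f(t_n+\cdot)$ are uniformly Lipschitz in total variation, and tight by \eqref{univ}. A subsequence converges weakly, at every time, to a curve $\tilde f(t)$, $t\in\R$. Since $w^{1+\delta}$ is uniformly integrable, $\tilde f$ is a solution. By Theorem \ref{apriori} and Proposition \ref{close}, it satisfies \eqref{near} and $\tilde F\le Kx^5$ at all times. Proposition \ref{decay}, applied from time $-j$, gives
\[
\tilde N(0)\le Ce^{-c_2x^\delta j/2}+Cx^3 .
\]
Letting $j\to\infty$ and then $x\to0$, we obtain $\tilde f(0)=f_\infty$. Therefore $W_1(f(t),f_\infty)\to0$.

We pass to total variation. For $|\varphi|\le1$, the function $\phi(w,v)=\langle\varphi(Aw+\lambda v)\rangle$ satisfies $|\partial_w\phi|+|\partial_v\phi|\le C/w$, because $\pi$ has bounded variation. Write
\[
\int\varphi\,d(Q_t-Q_\infty)=\iint w^\delta\phi\,(f-f_\infty)(dw)\gamma_t(dv)+\iint w^\delta\phi\,f_\infty(dw)(\gamma_t-\gamma_\infty)(dv).
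\]
We integrate by parts in the first term, and use \eqref{tilt} in the second. For large $t$ this gives
\[
\|Q_t-Q_\infty\|_{\TV}\le C\int(w^{\delta-1}+w^\delta)|U|\,dw\le C\,W_1(f(t),f_\infty)^{\iota}
\]
for some $\iota>0$. The last step is an interpolation, based on $|U|\le1$ and $\int w^{s-1}|U|\le C$. Now apply \eqref{duh} between $t/2$ and $t$, on the set $w>x$. We obtain
\begin{multline}\label{TV}
\|f(t)-f_\infty\|_{\TV}\le F(t,x)+F_\infty(x)+2e^{-tx^\delta/(2\e)}\\
+Cx^{-\delta}\sup_{u\ge t/2}W_1(f(u),f_\infty)^\iota .
\end{multline}
Let $t\to\infty$ and then $x\to0$, using \eqref{univ}. The tail of $f_\infty$ was given in \eqref{tails}.
\end{proof}

\subsection{The rate of convergence}

\begin{thm}\label{rate}
In the setting of Theorem \ref{main}, let $\nu_0$ be given by \eqref{expo}. The constants below depend on $\e$, $\nu$ and $f_0$.
\begin{itemize}
\item[(i)] If $0<\nu\le\nu_0$ and $F_0(x)\le\exp(-c_1x^{-\nu})$ for small $x$, then
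\[
\|f(t)-f_\infty\|_{\TV}\le C\exp\big(-ct^{\nu/(\nu+\delta)}\big).
\]
\item[(ii)] If $0<\nu<\nu_0$ and $F_0(x)\ge\exp(-C_1x^{-\nu})$ for small $x$, then for large $t$
\[
\|f(t)-f_\infty\|_{\TV}\ge\exp\big(-Ct^{\nu/(\nu+\delta)}\big).
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $\Phi(x)=\sup_{t\ge0}F(t,x)$. By Theorem \ref{apriori}, $\Phi\le Cx^5$, so $m_\delta$ is bounded below at all times. The event $w^*\le y$ requires $w\le y/a_0$ and $v\le y/\lambda$. Hence
\[
Q_t((0,y])\le Cy^{2\delta}\Phi(y/a_0)\Phi(y/\lambda).
\]
By \eqref{duh},
\[
f(t,(y/2,y])\le f_0((y/2,y])+Cy^\delta\Phi(y/a_0)\Phi(y/\lambda).
\]
Summing over $y=2^{-j}x$, we see that $\Phi$ satisfies the hypothesis of Lemma \ref{iter}. Together with \eqref{tails}, this gives $F(t,x)+F_\infty(x)\le Ce^{-cx^{-\nu}}$ for all $t$.

By Proposition \ref{close}, Proposition \ref{decay} applies after a finite time. Since $\omega\ge c$, it yields, for small $x$,
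\[
W_1(f(t),f_\infty)\le CN(t)\le Ce^{-cx^\delta t}+Ce^{-cx^{-\nu}} .
\]
We choose $x=t^{-1/(\nu+\delta)}$, both here and in \eqref{TV}.

(ii) Keeping only the first term of \eqref{duh},
\begin{equation}\label{lower}
\|f(t)-f_\infty\|_{\TV}\ge e^{-tx^\delta/\e}F_0(x)-F_\infty(x).
\end{equation}
Take again $x=t^{-1/(\nu+\delta)}$. The first term is at least $\exp(-Ct^{\nu/(\nu+\delta)})$. By \eqref{tails}, the second is at most $C\exp(-ct^{\nu_0/(\nu+\delta)})$, which is negligible in comparison.
\end{proof}

\begin{rem}
The data in (ii) can be arbitrarily close to $f_\infty$ and have all negative moments finite. If instead $F_0(x)\ge cx^r$ near zero, then \eqref{lower} with $x=t^{-1/\delta}$ shows that the decay is no faster than $t^{-r/\delta}$. For $r>1$ this includes data for which the linear Fokker--Planck equation of Ref.~\cite{FPTT} relaxes exponentially.
\end{rem}

\section{Conclusions}

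For small trades, the nonlinear Boltzmann equation with kernel $(vw)^\delta$ leads every society without penniless agents, and with a finite moment of order larger than one, to the same Pareto equilibrium. The speed is limited by the poorest agents, whose waiting times disappear in the Fokker--Planck limit. For the class of data in Theorem \ref{rate} it is stretched exponential, with the sharp exponent $\nu/(\nu+\delta)$.

Some questions remain open. The threshold $\e_0$ comes from compactness and is not explicit, and we do not know whether Theorem \ref{main} holds for trades of arbitrary size. The range $\mu\le\delta$ is not covered. Finally, (H2) excludes discrete risks, for which Lemma \ref{mono} can fail.

\begin{thebibliography}{99}
\bibitem{ABCLT} R. Alonso, V. Bagland, J.A. Ca\~nizo, B. Lods and S. Throm, One-dimensional inelastic Boltzmann equation: stability and uniqueness of self-similar $L^1$-profiles for moderately hard potentials, arXiv:2408.04069.
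\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BKRS} V.I. Bogachev, N.V. Krylov, M. R\"ockner and S.V. Shaposhnikov, \emph{Fokker--Planck--Kolmogorov Equations}, Amer. Math. Soc., 2015.
\bibitem{BM} J.-P. Bouchaud and M. M\'ezard, Wealth condensation in a simple model of economy, \emph{Physica A} 282 (2000) 536--545.
\bibitem{Caf} R.E. Caflisch, The Boltzmann equation with a soft potential I, \emph{Comm. Math. Phys.} 74 (1980) 71--95.
\bibitem{CPT} S. Cordier, L. Pareschi and G. Toscani, On a kinetic model for a simple market economy, \emph{J. Stat. Phys.} 120 (2005) 253--277.
\bibitem{DL} R. Durrett and T.M. Liggett, Fixed points of the smoothing transformation, \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983) 275--301.
\bibitem{FPTT} G. Furioli, A. Pulvirenti, E. Terraneo and G. Toscani, Non-Maxwellian kinetic equations modeling the dynamics of wealth distribution, \emph{Math. Models Methods Appl. Sci.} 30 (2020) 685--725; arXiv:1906.00780.
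\bibitem{Gui} Y. Guivarc'h, Sur une extension de la notion de loi semi-stable, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 26 (1990) 261--285.
\bibitem{Liu} Q. Liu, On generalized multiplicative cascades, \emph{Stochastic Process. Appl.} 86 (2000) 263--286.
\bibitem{MT} D. Matthes and G. Toscani, On steady distributions of kinetic models of conservative economies, \emph{J. Stat. Phys.} 130 (2008) 1087--1117.
\bibitem{MTZ} A. Medaglia, A. Tosin and M. Zanella, Monte Carlo stochastic Galerkin methods for non-Maxwellian kinetic models of multiagent systems with uncertainties, arXiv:2202.00062.
\bibitem{MM} S. Mischler and C. Mouhot, Stability, convergence to self-similarity and elastic limit for the Boltzmann equation for inelastic hard spheres, \emph{Comm. Math. Phys.} 288 (2009) 431--502.
\bibitem{MW} S. Mischler and B. Wennberg, On the spatially homogeneous Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999) 467--501.
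\bibitem{PT} L. Pareschi and G. Toscani, \emph{Interacting Multiagent Systems: Kinetic Equations and Monte Carlo Methods}, Oxford Univ. Press, 2013.
\bibitem{Sie} D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, \emph{Ann. Probab.} 4 (1976) 914--924.
\end{thebibliography}

\end{document}
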